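# A short proof of the limit laws for the distribution-of-distances statistic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weitkamp, Proksch, Tameling and Munk found the limit laws of the quadratic Wasserstein distance between two empirical distributions of pairwise distances. We give one short proof that covers the trimmed and untrimmed statistics, under both the null hypothesis and the alternative. An elementary inequality, applied at a perturbed base point, linearizes the quantile process in $L^2(0,1)$. The linear term is a Hilbert-space-valued U-statistic. The proof uses no empirical process theory, no estimates for order statistics and no separate analysis of the endpoints.

## 1. The theorem

Let $(\mathcal X,d_X,\mu_X)$ and $(\mathcal Y,d_Y,\mu_Y)$ be compact metric spaces with Borel probability measures. Take independent i.i.d. samples $X_1,\dots,X_n\sim\mu_X$ and $Y_1,\dots,Y_m\sim\mu_Y$, and put

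$$
U(x)=\mathbb P\{d_X(X_1,X_2)\le x\},\qquad
U_n(x)=\binom n2^{-1}\sum_{i<j}\mathbf 1\{d_X(X_i,X_j)\le x\}.
$$

Define $V$ and $V_m$ in the same way from $\mathcal Y$. As in [1], assume that $U$ and $V$ are differentiable, and write $u=U'$. The quantile function of a distribution function $F$ is characterized by

$$
F^{-1}(t)\le x\iff t\le F(x),\qquad 0<t<1. \tag{1}
$$

Fix $\beta\in[0,1/2)$. Let $I=(\beta,1-\beta)$, $\zeta=U^{-1}-V^{-1}$, and

$$
\widehat D=\int_I(U_n^{-1}-V_m^{-1})^2\,dt,\qquad D=\int_I\zeta^2\,dt .
$$

Conditions 1.2 and 1.3 of [1] are the following.

* **(A)** $\beta>0$, and $U$ is $C^1$ with $u>0$ on an interval $[c_1,c_2]$, where $c_1<U^{-1}(\beta)$ and $c_2>U^{-1}(1-\beta)$.
* **(B)** $\beta=0$, $U$ is $C^1$ on its support, and $|(U^{-1})'(t)|\le c\,t^{\gamma_1}(1-t)^{\gamma_2}$ on $(0,1)$, for some $c>0$ and $\gamma_1,\gamma_2>-1$.

In both cases $(U^{-1})'=1/(u\circ U^{-1})$ on $I$. Writing $B(\cdot,x)$ for the closed ball of radius $x$, set

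$$
\Gamma_X(x,y)=\operatorname{Cov}\big(\mu_X(B(X_1,x)),\,\mu_X(B(X_1,y))\big),
\qquad
C_X(s,t)=\frac{4\,\Gamma_X(U^{-1}(s),U^{-1}(t))}{u(U^{-1}(s))\,u(U^{-1}(t))},
$$

$$
\sigma_X^2=16\int_{U^{-1}(\beta)}^{U^{-1}(1-\beta)}\!\!\int_{U^{-1}(\beta)}^{U^{-1}(1-\beta)}
\big(x-V^{-1}(U(x))\big)\big(y-V^{-1}(U(y))\big)\,\Gamma_X(x,y)\,dx\,dy .
$$

For $\beta=0$ the limits of integration are the endpoints of the support. Define $\Gamma_Y$, $C_Y$ and $\sigma_Y^2$ by exchanging the two spaces. The symbol $\Rightarrow$ denotes convergence in law.

**Theorem 1.** *Suppose that $U$ and $V$ both satisfy (A), or both satisfy (B). Let $n,m\to\infty$ with $n/(n+m)\to\lambda\in[0,1]$.*

**(a)** *In $L^2(I)$, $\sqrt n\,(U_n^{-1}-U^{-1})\Rightarrow\mathbb G_X$, where $\mathbb G_X$ is centred Gaussian with covariance $C_X$.*

**(b)** *If $U=V$, or more generally if $D=0$, then*
$$
\frac{nm}{n+m}\,\widehat D\ \Rightarrow\ \int_I\mathbb G(t)^2\,dt,
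$$
*where $\mathbb G$ is centred Gaussian with covariance $(1-\lambda)C_X+\lambda C_Y$. For isomorphic spaces this covariance is $C_X$.*

**(c)** *If $D>0$, then*
$$
\sqrt{\frac{nm}{n+m}}\,(\widehat D-D)\ \Rightarrow\ N\big(0,\ (1-\lambda)\sigma_X^2+\lambda\sigma_Y^2\big).
$$

Parts (b) and (c) are the main results of [1], Theorems 2.4 and 2.7. Both the trimmed and the untrimmed case are included, and no hypothesis has been added. All references to [1] are to the arXiv version of June 2020, in which two formulas need correcting:

* Theorem 2.4 gives the covariance as $C_X$ whenever $U=V$. This is right if $\Gamma_X=\Gamma_Y$, and so under the null hypothesis of isomorphism, but it is false in general.
* Theorem 2.7 has the weights $\lambda$ and $1-\lambda$ interchanged.

An example in Section 6 shows that both corrections are necessary.

## 2. Earlier proofs and what is new

For $\beta>0$, the proof in [1] combines weak convergence of the empirical U-process in the supremum norm with Hadamard differentiability of inversion into $\ell^\infty[\beta,1-\beta]$. The hard case is (b) with $\beta=0$. It uses the trimmed result together with:

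* a partition of all pairs into families of independent distances (Lemma A.1);
* a moment bound derived from Bobkov and Ledoux [2] (Theorem 2.6);
* finer estimates near the two endpoints (Lemma A.2);
* tightness of the statistic as a process indexed by $\beta$ (Lemma A.3 and Corollary A.4), followed by a Skorokhod representation.

Part (c) with $\beta=0$ needs a second differentiability theorem, with values in $L^1$ (Lemma A.5). Several of these steps are completed in a separate supplement.

Steinkamp, Rodríguez, Otte and Munk [3] extend the theory to several spaces and other exponents. They also use the delta method in $\ell^\infty[\beta,1-\beta]$, and their untrimmed quadratic null limit assumes the power bound in (B). Beare and Kaji [4] prove differentiability of inversion into $L^1$ under minimal regularity, but convergence in $L^1$ does not give (b). For independent observations, $L^2$ limit theorems for the quantile process are due to Mason [5] and to del Barrio, Giné and Utzet [6]. They rely on the explicit law of uniform order statistics, which is not available for pairwise distances.

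**What is new.** The proof below replaces all the steps of [1] by two short deterministic lemmas and one second-moment computation. The main point is Lemma 3, which turns a known upper bound into an exact linearization by a change of variable. This gives the $L^2$ convergence in (a), which [1] does not state for $\beta=0$. Parts (b) and (c) then follow by expanding a square. The power bound in (B) is used only to make one integral finite and $U^{-1}$ locally Lipschitz, so the proof also gives a more general theorem (Section 6). To my knowledge, neither this proof nor that generalization has appeared before.

**Borrowed ideas.** Lemma 2 is the one-dimensional form of Peyre's inequality $W_2(\mu,\nu)\le2\|\mu-\nu\|_{\dot H^{-1}(\mu)}$ [7]; see also [8]. We prove it directly. Goldfeld, Kato, Nietert and Rioux [9] combine a central limit theorem in a negative Sobolev norm with linearization, for Gaussian-smoothed Wasserstein distances. Using a Lipschitz bound to reduce differentiation to convenient directions is a standard device, and it appears for quantiles in [4]. The projection of a U-statistic is due to Hoeffding [10].

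Beyond basic measure theory and weak convergence, the proof of Theorem 1 quotes one result.

> **Central limit theorem in Hilbert space** [11, Chapter 10]. If $\xi_i$ are i.i.d. centred random elements of a separable Hilbert space with $\mathbb E\|\xi_1\|^2<\infty$, then $n^{-1/2}\sum_{i\le n}\xi_i$ converges in law to the centred Gaussian element with the same covariance.

As usual, we identify a measurable Gaussian process having square-integrable paths with the Gaussian element of $L^2$ that it defines.

## 3. Two deterministic lemmas

In Sections 3 and 4, $\|\cdot\|$ is the norm of $L^2(0,1)$, with the value $+\infty$ allowed.

Let $Q:(0,1)\to\mathbb R$ be bounded, nondecreasing and locally Lipschitz. Put $q=Q'$ where the derivative exists and $q=0$ elsewhere. Let $\mathcal F$ be the set of distribution functions of probability measures on $[Q(0+),Q(1-)]$. For $F\in\mathcal F$, the natural first-order approximation to $F^{-1}-Q$ is

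$$
L_QF(t)=q(t)\,\big(t-F(Q(t))\big).
$$

**Lemma 2.** *For every $F\in\mathcal F$, we have $\|F^{-1}-Q\|\le2\|L_QF\|$.*

*Proof.* Put $\Delta=F^{-1}-Q$. Let $S$ be the set of $(s,t)\in(0,1)^2$ such that $Q(s)$ lies strictly between $Q(t)$ and $F^{-1}(t)$. Integrate $2|F^{-1}(t)-x|$ over the $x$ between $Q(t)$ and $F^{-1}(t)$, and substitute $x=Q(s)$. This gives

$$
\Delta(t)^2=2\int_0^1\mathbf 1_S(s,t)\,|F^{-1}(t)-Q(s)|\,q(s)\,ds. \tag{2}
$$

For $(s,t)\in S$, monotonicity and (1) give two cases.

* If $Q(t)<Q(s)<F^{-1}(t)$, then $F(Q(s))<t<s$ and $0<F^{-1}(t)-Q(s)\le\Delta(s)$.
* If $F^{-1}(t)<Q(s)<Q(t)$, then $s<t\le F(Q(s))$ and $0<Q(s)-F^{-1}(t)\le-\Delta(s)$.

In both cases $t$ lies between $s$ and $F(Q(s))$, and $|F^{-1}(t)-Q(s)|\le|\Delta(s)|$. Integrating (2) in $t$, and using Tonelli and Cauchy–Schwarz, we get

$$
\|\Delta\|^2\le2\int_0^1|\Delta(s)|\,|s-F(Q(s))|\,q(s)\,ds\le2\,\|\Delta\|\,\|L_QF\| .
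$$

Since $\Delta$ is bounded, the claim follows. ∎

Because of the factor 2, Lemma 2 alone gives only a rate of convergence. We therefore move the base point $Q$ towards $F^{-1}$, so that this factor multiplies only an error term.

**Lemma 3.** *Let $\varphi\in C_c^1(0,1)$. There are numbers $\delta_n(\varphi)\to0$ such that, for all $n\ge4\|\varphi'\|_\infty^2$ and all $F\in\mathcal F$,*

$$
\big\|\sqrt n\,(F^{-1}-Q)-q\varphi\big\|\le3\,\big\|\sqrt n\,L_QF-q\varphi\big\|+\delta_n(\varphi).
$$

*Proof.* Put $\varepsilon=n^{-1/2}$ and $\psi(s)=s-\varepsilon\varphi(s)$. Then $\psi$ is a $C^1$ diffeomorphism of $(0,1)$ with $\psi'\ge1/2$. Let $\tau=\psi^{-1}$ and $\widetilde Q=Q\circ\tau$. The function $\widetilde Q$ is nondecreasing and locally Lipschitz, and it has the same endpoint values as $Q$. By the chain rule,

$$
L_{\widetilde Q}F(\psi(s))=\frac{q(s)}{\psi'(s)}\big(\psi(s)-F(Q(s))\big)=\frac{L_QF(s)-\varepsilon q(s)\varphi(s)}{\psi'(s)} .
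$$

Apply Lemma 2 to $\widetilde Q$ and substitute $t=\psi(s)$:

$$
\|F^{-1}-\widetilde Q\|^2\le4\int_0^1\frac{(L_QF-\varepsilon q\varphi)^2}{\psi'}\,ds\le8\,\|L_QF-\varepsilon q\varphi\|^2 .
$$

The triangle inequality now gives the stated bound with

$$
\delta_n(\varphi)=\big\|\varepsilon^{-1}(\widetilde Q-Q)-q\varphi\big\| .
$$

Since $\tau(t)-t=\varepsilon\varphi(\tau(t))$, we have $\varepsilon^{-1}(\widetilde Q-Q)\to q\varphi$ wherever $Q$ is differentiable, hence almost everywhere. Let $K\subset(0,1)$ be a compact interval containing the support of $\varphi$. Then $\tau$ maps $K$ onto $K$ and is the identity elsewhere. Therefore

$$
\varepsilon^{-1}|\widetilde Q-Q|\le\|\varphi\|_\infty\operatorname{Lip}(Q|_K), \tag{3}
$$

and $\delta_n(\varphi)\to0$ by bounded convergence. ∎

## 4. The U-quantile process converges in $L^2$

Let $X_1,X_2,\dots$ be i.i.d., and let $k$ be a bounded, symmetric, measurable real kernel. Let $F$ be the distribution function of $k(X_1,X_2)$, which may have atoms. Let $F_n$ be the empirical distribution function of the values $k(X_i,X_j)$, $i<j\le n$. Put

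$$
p_x=\mathbb P\{k(X_1,X_2)\le x\mid X_1\},\qquad\Gamma(x,y)=\operatorname{Cov}(p_x,p_y).
$$

**Proposition 4.** *Suppose that $Q=F^{-1}$ is locally Lipschitz on $(0,1)$ and that*
$$
J=\int_0^1t(1-t)\,q(t)^2\,dt<\infty .
$$
*Then $Z_n=\sqrt n\,(F_n^{-1}-Q)$ converges in law in $L^2(0,1)$ to a centred Gaussian element $Z$ with covariance $4q(s)q(t)\,\Gamma(Q(s),Q(t))$.*

*Proof.* Let $H$ be the closed subspace of $L^2(0,1)$ consisting of the functions that vanish almost everywhere on $\{q=0\}$. Put $W_n=\sqrt n\,L_QF_n$.

*Step 1: $W_n\Rightarrow Z$ in $H$.* We have

$$
W_n=\sqrt n\binom n2^{-1}\sum_{i<j}h_{ij},\qquad
h_{ij}(t)=q(t)\big(t-\mathbf 1\{k(X_i,X_j)\le Q(t)\}\big).
$$

If $q(t)>0$, then $F(Q(t))=t$. Indeed, (1) gives $F(Q(t))\ge t$, and strict inequality would make $Q$ constant on $[t,F(Q(t)))$. Hence the $h_{ij}$ are centred random elements of $H$ with $\mathbb E\|h_{ij}\|^2=J$.

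For $j\ne i$, put $g_i=\mathbb E[h_{ij}\mid X_i]$ and $r_{ij}=h_{ij}-g_i-g_j$. Then $\mathbb E[r_{ij}\mid X_i]=\mathbb E[r_{ij}\mid X_j]=0$. It follows that $\mathbb E\langle r_{ij},r_{i'j'}\rangle=0$ for distinct pairs, by conditioning on the common variable if there is one. It also follows that $\mathbb E\|r_{ij}\|^2=J-2\,\mathbb E\|g_1\|^2\le J$. Thus

$$
\mathbb E\Big\|W_n-\frac2{\sqrt n}\sum_{i=1}^ng_i\Big\|^2=n\binom n2^{-1}\mathbb E\|r_{12}\|^2\le\frac{2J}{n-1}.
$$

The $g_i$ are i.i.d., centred and square-integrable, with covariance $q(s)q(t)\Gamma(Q(s),Q(t))$. The central limit theorem in $H$ gives $W_n\Rightarrow Z$.

*Step 2: $\|Z_n-W_n\|\to0$ in probability.* The measure $q^2dt$ is locally finite on $(0,1)$, so $C_c^1(0,1)$ is dense in $L^2(q^2dt)$. Multiplication by $q$ maps this space isometrically onto $H$. We can therefore choose $\varphi_1,\varphi_2,\ldots\in C_c^1(0,1)$ with $\{q\varphi_j\}$ dense in $H$. The continuous functions

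$$
\rho_N(w)=\min_{j\le N}\|w-q\varphi_j\|
$$

then decrease to $0$ pointwise on $H$.

Almost surely $F_n\in\mathcal F$. For fixed $N$ and all large $n$, Lemma 3 and the triangle inequality give

$$
\|Z_n-W_n\|\le4\rho_N(W_n)+\max_{j\le N}\delta_n(\varphi_j).
$$

The last term is deterministic and tends to $0$. By Step 1 and the portmanteau theorem, for every $\eta>0$,

$$
\limsup_{n\to\infty}\mathbb P\{\|Z_n-W_n\|>5\eta\}\le\mathbb P\{\rho_N(Z)\ge\eta\}.
$$

The right side tends to $0$ as $N\to\infty$. Slutsky's lemma now gives $Z_n\Rightarrow Z$. ∎

## 5. Proof of Theorem 1

**Part (a) under (B).** Take $k=d_X$. The function $Q=U^{-1}$ has a locally bounded derivative, so it is locally Lipschitz. Since $\gamma_1,\gamma_2>-1$,

$$
J\le c^2\int_0^1t^{1+2\gamma_1}(1-t)^{1+2\gamma_2}\,dt<\infty .
$$

Proposition 4 applies, and its covariance is $C_X$.

**Part (a) under (A).** Let $\chi(x)=\min\{\max\{x,c_1\},c_2\}$ and take $k=\chi\circ d_X$. Then $Q=\chi\circ U^{-1}$ and $F_n^{-1}=\chi\circ U_n^{-1}$. The function $Q$ is Lipschitz with constant $1/\min_{[c_1,c_2]}u$, so Proposition 4 applies. On $I$ we have $Q=U^{-1}$, with values in $(c_1,c_2)$. The limiting covariance on $I\times I$ is therefore $C_X$.

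It remains to remove $\chi$. Distances with disjoint index pairs are independent, so $\operatorname{Var}U_n(x)=O(1/n)$. Also $U(c_1)<\beta$ and $U(c_2)>1-\beta$. By Chebyshev's inequality, with probability tending to one, $U_n(c_1)<\beta$ and $U_n(c_2)>1-\beta$. On this event (1) shows that $U_n^{-1}$ maps $I$ into $[c_1,c_2]$, so $F_n^{-1}=U_n^{-1}$ on $I$. This proves (a).

**Parts (b) and (c).** Put $R=\sqrt{nm/(n+m)}$ and $T=R\,(U_n^{-1}-V_m^{-1}-\zeta)$. By (a) and the independence of the samples,

$$
T=\sqrt{\tfrac m{n+m}}\,\sqrt n\,(U_n^{-1}-U^{-1})-\sqrt{\tfrac n{n+m}}\,\sqrt m\,(V_m^{-1}-V^{-1})
\ \Rightarrow\ \mathbb G:=\sqrt{1-\lambda}\;\mathbb G_X-\sqrt\lambda\;\mathbb G_Y
$$

in $L^2(I)$, with $\mathbb G_X$ and $\mathbb G_Y$ independent. The covariance of $\mathbb G$ is $(1-\lambda)C_X+\lambda C_Y$. Expanding the square,

$$
\widehat D=D+\frac2R\int_I\zeta\,T\,dt+\frac1{R^2}\int_IT^2\,dt .
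$$

If $D=0$, then $R^2\widehat D=\int_IT^2\Rightarrow\int_I\mathbb G^2$. This is (b).

In general $R\to\infty$, so $R(\widehat D-D)\Rightarrow2\int_I\zeta\,\mathbb G$. This limit is centred normal with variance

$$
4\int_I\!\int_I\zeta(s)\zeta(t)\big[(1-\lambda)C_X(s,t)+\lambda C_Y(s,t)\big]\,ds\,dt .
$$

Substitute $(s,t)=(U(x),U(y))$ in the first term and $(s,t)=(V(x),V(y))$ in the second. The result is $(1-\lambda)\sigma_X^2+\lambda\sigma_Y^2$, which proves (c). ∎

## 6. Two complements

Neither is needed for the proof above.

### A weaker hypothesis

Proposition 4 remains true if $Q$ is only locally absolutely continuous, still with $J<\infty$. In that case $q$ is locally square-integrable, and the only step that changes is (3). It becomes

$$
\varepsilon^{-1}|\widetilde Q-Q|\le\|\varphi\|_\infty\,M(q\mathbf 1_K),
$$

where $M$ is the uncentred Hardy–Littlewood maximal operator. Since $M$ maps $L^2$ to $L^2$, dominated convergence applies.

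Hence, for $\beta=0$, Theorem 1 holds whenever $U^{-1}$ and $V^{-1}$ are locally absolutely continuous and $J<\infty$ for each. One then writes $C_X$ as in Proposition 4 and $\sigma_X^2=4\iint\zeta(s)\zeta(t)C_X(s,t)\,ds\,dt$. When $U$ has an almost everywhere positive density on its supporting interval, $J$ is the Bobkov–Ledoux functional $J_2=\int U(1-U)/u\,dx$ of [2]. In [1], finiteness of $J_2$ is shown to give only a bound on $\mathbb E\widehat D$.

### Why the two corrections are necessary

Let $\mathcal X$ be the unit sphere in $\mathbb R^3$ with geodesic distance and uniform measure. Let $\mathcal Y=[0,1]$ with Lebesgue measure and

$$
d_Y(y,y')=2\arccos(1-|y-y'|).
$$

This is a metric, because $r\mapsto\arccos(1-r)$ is increasing and concave on $[0,1]$ and vanishes at $0$. The formula for the area of a spherical cap and the identity $\mathbb P\{|Y_1-Y_2|\le r\}=1-(1-r)^2$ give

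$$
U(x)=V(x)=\sin^2(x/2)\quad(0\le x\le\pi),\qquad (U^{-1})'(t)=\big(t(1-t)\big)^{-1/2}.
$$

So (B) holds for $\beta=0$, and (A) holds for every $\beta\in(0,1/2)$.

On the sphere, the mass of a ball does not depend on its centre, so $C_X=0$. In $\mathcal Y$, the mass of a ball of radius $x\in(0,\pi)$ is continuous in the centre and is strictly larger at $1/2$ than at $0$. Hence $C_Y(t,t)>0$ for all $t\in(0,1)$.

Take $n=m$. The covariance printed in [1, Theorem 2.4] gives the limit $0$ for the pair $(\mathcal X,\mathcal Y)$ and a nonzero limit for $(\mathcal Y,\mathcal X)$. This is impossible, because $\widehat D$ is symmetric in the two samples.

Now replace $d_Y$ by $2d_Y$, so that $\zeta=-U^{-1}<0$. We still have $\sigma_X^2=0$, while the same comparison of centres gives

$$
\sigma_Y^2=16\operatorname{Var}\Big(\int_{V^{-1}(\beta)}^{V^{-1}(1-\beta)}\zeta(V(x))\,\mu_Y(B(Y_1,x))\,dx\Big)>0 .
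$$

By Theorem 1(c), the limiting variance is $\lambda\sigma_Y^2$. The formula printed in [1, Theorem 2.7] gives $(1-\lambda)\sigma_Y^2$, which agrees only when $\lambda=1/2$.
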